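\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[authoryear,square]{natbib}
\usepackage[hidelinks,hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ninf}[1]{\lVert #1\rVert_\infty}

\title{Fair and Stable Data Exchange in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a data exchange economy, $n$ agents trade fractions of their datasets without money. An exchange is \emph{reciprocal} if each agent receives as much utility as she is credited with providing, and \emph{core-stable} if no coalition prefers to trade on its own. Akrami, Ray Chaudhury, Garg and Murhekar proved that both properties can always be achieved together. For cross-monotone $L$-Lipschitz credit shares, such as Shapley shares of Lipschitz submodular utilities, they placed the $\eps$-approximate problem in CLS when $L/\eps=\poly(n)$. The best known algorithm, due to Akrami and Ray Chaudhury, takes time $\poly(n,L,1/\eps)$.

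We give a deterministic algorithm that finds an exactly core-stable, $\eps$-reciprocal exchange with $\poly(n,\log(L/\eps))$ share queries and bit operations. Any known modulus of continuity can replace the Lipschitz bound, and for piecewise-linear shares we obtain exact reciprocity in polynomial time. The main tool is a polynomial-time algorithm for a class of nonlinear equations that includes the fixed point equations of monotone $\ell_1$-nonexpansive maps.

Without cross-monotonicity the problem is known to be PPAD-hard. We show that lotteries remove this obstacle: for all monotone utilities and all share functions, a core-stable lottery that is exactly reciprocal in expectation can be found in polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}
A hospital or a laboratory can often improve its models with data held by its peers, and is often not allowed to buy that data. What it can offer is its own data. Such barter lasts only if participants get back what they put in, and if no group of them would do better by leaving. \citet{ACGM24} formalized these requirements as \emph{reciprocity} and \emph{core-stability}, and proved that they are always compatible. Their proof uses Brouwer's theorem, so it does not tell a platform how to find the exchange.

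\citet{AC26} recently showed that the answer depends on how datasets interact. When they are complements, finding the exchange is PPAD-hard. When they are substitutes, it can be approximated in time polynomial in the inverse error and in the numerical value of a Lipschitz constant. That bound is exponential in the number of bits of either parameter. In this paper we remove the exponential dependence on both.

\subsection{Model Description}
\paragraph{The Exchange Economy.} Each agent in $\N=[n]$ owns a dataset. An exchange $\x\in[0,1]^{n\times n}$ gives a fraction $x_{ij}$ of the dataset of $i$ to $j$. Agent $j$ has a monotone utility $u_j(\x_j)$ for her bundle $\x_j=(x_{1j},\dots,x_{nj})$. A share function splits this utility into credits $\psi_{ij}(\x_j)$, one for each donor $i$. Shares are \emph{cross-monotone} if a donor's credit never rises when another donor gives more to the same recipient.

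\paragraph{Desiderata for the Exchange.} An exchange is $\eps$-reciprocal if each agent's total credit is within $\eps$ of her utility. It is core-stable if no coalition can make all of its members strictly better off using only their own data. The coalition's exchange need not be reciprocal.

\paragraph{Main Question.} \emph{For cross-monotone shares, can a core-stable and $\eps$-reciprocal exchange be found in time polynomial in the bit length of the parameters?} \citet[Section~5]{ACGM24} suspected that once $L/\eps$ is superpolynomial, the problem does not even lie in CLS.

The difficulty is present at a single recipient. Both earlier algorithms bring the credits of several donors down to prescribed targets by adjusting one donor at a time. Each adjustment raises the credits of the other donors, so the excess can be passed back and forth for a long time. For example, suppose that the excesses of two donors are
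\[
z_1-(1-\gamma)z_2-\gamma/2\qquad\text{and}\qquad z_2-(1-\gamma)z_1-\gamma/2 .
\]
Starting from $z=(1,1)$, even exact one-donor updates need $\Omega(1/\gamma)$ steps to bring both excesses below $\gamma/100$. This example is linear and can be solved directly. General shares, however, are nonlinear, may be nonsmooth, and need not be the gradient of any potential.

\subsection{Our Contributions}
We answer the question affirmatively, and we do so without assuming a Lipschitz bound.

\begin{theorem}\label{thm:main}
Let the shares be continuous and cross-monotone, and let $\eps\in(0,1)$. Suppose we are given an integer $m\ge1$ such that moving a bundle by at most $2^{-m}$ in each coordinate changes no share by more than $\eps/(32n^4)$. Then a deterministic algorithm computes an exactly core-stable and $\eps$-reciprocal exchange with $\poly(n,m,\log(1/\eps))$ share queries and bit operations. The queries need only be answered to additive accuracy $\eps/\poly(n,m,\log(1/\eps))$.

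In particular, for $L$-Lipschitz shares the bound is $\poly(n,\log(L/\eps))$.
\end{theorem}

Every continuous instance has such an $m$. The theorem also gives $\poly(n,\log(L/\eps))$ for H\"older shares with a fixed exponent and constant $L$. This covers Shapley shares of square-root utilities, which have no Lipschitz bound. The logarithmic dependence cannot be avoided, since a solution may take $\Omega(\log(L/\eps))$ bits to write down (Remark~\ref{rem:bits}).

If shares can be evaluated to $k$ bits in time polynomial in $k$ and the input length, Theorem~\ref{thm:main} is a polynomial-time algorithm in the usual sense. If an evaluation to accuracy $\tau$ costs $\poly(1/\tau)$, as in the model of \citet{AC26}, the total time is $\poly(n,1/\eps,\log L)$. This still improves exponentially on their dependence on $L$.

Exponentially small error also lets us remove the error altogether for a natural explicit class.

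\begin{theorem}\label{thm:exact}
If cross-monotone shares are given by piecewise-linear circuits, then an exactly reciprocal and exactly core-stable exchange can be computed in polynomial time.
\end{theorem}

By the hardness result of \citet{AC26}, cross-monotonicity cannot be dropped from Theorem~\ref{thm:main} unless PPAD is solvable in polynomial time. It can be dropped if agents may receive lotteries over bundles, as in the model of \citet{BGIKMS24}. They proved that approximately core-stable lotteries exist and left their efficient computation open.

\begin{theorem}\label{thm:lottery}
For all monotone utilities and all share functions, one can compute a lottery exchange that is exactly reciprocal in expectation and core-stable, both in expectation and in every realization. This takes $O(n^3)$ exact share queries and polynomial time.
\end{theorem}

\paragraph{Our Approach.} For Theorem~\ref{thm:main} we keep the circulation framework of \citet{AC26}, which reduces the problem to $O(n^2)$ tasks of meeting credit targets. Our contribution is a fast algorithm for that task, given in Section~\ref{sec:targets}. It has three steps.
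\begin{enumerate}[label=(\roman*),leftmargin=*]
\item On any grid with polynomially many breakpoints per axis, we find a cell on whose corners the excesses \emph{average} to nearly zero. Working with distributions over corners turns each step of this search into a linear program.
\item Such a cell need not be near a solution. However, either it lies between two fixed near-solutions, or one of its long sides contains the corresponding coordinate of one of them. We do not know which side this is, so we bisect all of them. The second case can then occur only polynomially often.
\item Step (ii) yields a safe value for one coordinate. We fix it and repeat, and we show that the errors only add up.
\end{enumerate}

\subsection{Related Work}
\paragraph{Data Exchange.} The model and the use of an acyclic order to certify core-stability come from \citet{ACGM24}. The closest work is that of \citet{AC26}, discussed above. \citet{BGIKMS24} introduced utility balance for lotteries, and noted its connection with stationary distributions when each agent receives either everything or nothing. Theorem~\ref{thm:lottery} iterates this observation, in the manner of top trading cycles \citep{SS74} and of simultaneous eating \citep{BM01}. \citet{SKSC25} study a different model, in which sharing data is costly.

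\paragraph{Fixed Point Computation.} The maps in Section~\ref{sec:targets} are close relatives of the M-functions of \citet{Rhe70} and of the substitutes demand systems of \citet{BGH13}. Finding their zeros includes finding fixed points of monotone $\ell_1$-nonexpansive maps. For $\ell_1$-contractions, \citet{HLSW25} gave an algorithm with polynomially many queries, but without a polynomial time bound. Polynomial time has recently been achieved in $\ell_p$ for even $p$ \citep{DFZ26}, and in $\ell_\infty$ by OpenAI (see \citealp{Fea26}). We know of no earlier polynomial-time algorithm for the monotone $\ell_1$ case. Monotonicity alone is not enough, because Tarski fixed points require superpolynomially many queries \citep{CGLRY26}.

\citet{Has25} reduced the routing problem ARRIVAL to $\ell_1$-contraction, and \citet{FK26} have since solved ARRIVAL in polynomial time. In that problem the outflow of a vertex depends only on its own counter and is given explicitly. Our maps are black boxes with no such separability.

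Three older ideas guided our design. Step (i) was suggested by cycle popping \citep{Wil96}, and by the relaxation from points to distributions that makes correlated equilibria tractable \citep{PR08}. The progress argument in step (ii) is in the spirit of \citet{Cla95}.

\section{Preliminaries}\label{sec:prelim}
Inequalities between vectors are coordinatewise, and $\one_S$ is the indicator vector of a set $S$. Each utility $u_j:[0,1]^n\to[0,1]$ is continuous and nondecreasing, with $u_j(0)=0$.

\subsection{Share functions and reciprocity}
\begin{definition}
Continuous functions $\psi_{ij}:[0,1]^n\to[0,1]$ are \emph{share functions} if $\psi_{ij}(z)$ is nondecreasing in $z_i$, vanishes when $z_i=0$, and satisfies $\sum_i\psi_{ij}(z)=u_j(z)$. They are \emph{cross-monotone} if $\psi_{ij}(z)$ is also nonincreasing in $z_k$ for all $k\ne i$.
\end{definition}

The \emph{Shapley share} of $i$ is her expected marginal contribution to $u_j$ when the donors add their parts of the bundle in uniformly random order. It is cross-monotone when $u_j$ is lattice-submodular, that is, when $u_j(y)+u_j(z)\ge u_j(y\vee z)+u_j(y\wedge z)$. It is $L$-Lipschitz in $z_i$ when $u_j$ is \citep[Section~2]{AC26}.

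The \emph{surplus} of agent $i$ is
\begin{equation}\label{eq:surplus}
\Delta_i(\x)=\sum_j\psi_{ij}(\x_j)-u_i(\x_i)=\sum_{j\ne i}\bigl(\psi_{ij}(\x_j)-\psi_{ji}(\x_i)\bigr).
\end{equation}
An exchange is \emph{$\eps$-reciprocal} if $|\Delta_i(\x)|\le\eps$ for all $i$, and \emph{reciprocal} if this holds with $\eps=0$.

\subsection{Core-stability}
The best bundle available inside a coalition $T$ is $\one_T$. Hence $\x$ is \emph{core-stable} if and only if every nonempty $T\subseteq\N$ has a member $j$ with $u_j(\x_j)\ge u_j(\one_T)$. We use the following form of the acyclicity criterion of \citet{ACGM24}.

\begin{lemma}\label{lem:core}
If the agents can be ordered as $v_1,\dots,v_n$ so that $x_{v_sv_r}=1$ whenever $s\ge r$, then $\x$ is core-stable.
\end{lemma}
\begin{proof}
The first member $j$ of a coalition $T$ has $\x_j\ge\one_T$.
\end{proof}

\subsection{Oracle access and continuity}
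A query with \emph{tolerance} $\tau$ specifies a rational point. It returns a number with $O(\log(1/\tau))$ bits that is within $\tau$ of the true value. The errors may be adversarial. We take accuracy parameters to be rationals whose bit length is logarithmic in their inverse.

\begin{definition}
A map $G$ has \emph{resolution $m\ge1$ at accuracy $\theta$} if $\ninf{y-z}\le2^{-m}$ implies $\ninf{G(y)-G(z)}\le\theta$.
\end{definition}

As in \citet{AC26}, we call shares \emph{$L$-Lipschitz}, for $L\ge1$, if each $\psi_{ij}$ is $L$-Lipschitz in $z_i$. This is implied by the assumptions of \citet{ACGM24}.

\begin{lemma}\label{lem:lip}
Cross-monotone $L$-Lipschitz shares have resolution $\lceil\log_2(nL/\theta)\rceil$ at accuracy $\theta\in(0,1)$.
\end{lemma}
\begin{proof}
Raising $z_k$ by $\alpha$ raises $\psi_{kj}$ by at most $L\alpha$, and raises no other share. Since $u_j$ does not fall, the other shares fall by at most $L\alpha$ in total. Changing one coordinate at a time gives $|\psi_{ij}(y)-\psi_{ij}(z)|\le nL\ninf{y-z}$.
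\end{proof}

\section{Meeting Credit Targets}\label{sec:targets}
In this section we solve the equations that say that $d$ donors meet their targets. The reader may think of $G_i(z)$ as the credit of donor $i$ minus her target. For $S\subseteq[d]$ we write $G_S=\sum_{i\in S}G_i$.

\begin{definition}\label{def:sub}
A continuous map $G:[0,1]^d\to[-1,1]^d$ is a \emph{substitution map} if
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item $G_i$ is nonincreasing in $z_k$ for all $k\ne i$;
\item $G_{[d]}$ is nondecreasing in every coordinate;
\item $G_i(z)\le0$ when $z_i=0$, and $G_i(z)\ge0$ when $z_i=1$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:zero}
Let $G$ be a substitution map with resolution $m$ at accuracy $\theta\in(0,1)$. Given $m$ and $\theta$, a deterministic algorithm finds $p\in[0,1]^d$, with coordinates in $2^{-m}\mathbb Z$, such that
\[
\ninf{G(p)}\le4d^2\theta .
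\]
It makes $O(d^7m^2\Lambda)$ queries to $G$, with tolerance $\Omega(\theta/(d^4m\Lambda))$, where $\Lambda=\log(2dm/\theta)$. It uses $\poly(d,m,\Lambda)$ bit operations.
\end{theorem}

Throughout the section we fix $G$, $m$ and $\theta$ as in the theorem, and put $h=2^{-m}$.

\subsection{Comparing two points}
The following inequality is the source of all our information about where solutions lie.

\begin{lemma}\label{lem:cut}
If $y_i\ge z_i$ for all $i\in S$ and $y_i\le z_i$ for all $i\notin S$, then $G_S(y)\ge G_S(z)$.
\end{lemma}
\begin{proof}
By (S1), $G_S$ is nonincreasing in each coordinate outside $S$. Since $G_S=G_{[d]}-\sum_{i\notin S}G_i$, conditions (S1) and (S2) make it nondecreasing in each coordinate in $S$.
\end{proof}

The same formula shows that we may fix coordinates. If we fix the coordinates outside $S$ and keep only the components in $S$, we again get a substitution map, with the same resolution.

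Next we introduce two near-solutions. They are used only in the analysis.

\begin{lemma}\label{lem:ref}
The map $G$ has a zero. Moreover, there are points $z^+,z^-\in[0,1]^d$ such that for all $i$,
\[
G_i(z^+)\le3\theta,\ \text{with equality if }z_i^+<1;
\qquad
G_i(z^-)\ge-3\theta,\ \text{with equality if }z_i^->0 .
\]
\end{lemma}
\begin{proof}
For real $t$, Brouwer's theorem gives a point $z$ that equals the projection of $z-G(z)+t\one$ onto $[0,1]^d$. Thus $G_i(z)\le t$ if $z_i>0$, and $G_i(z)\ge t$ if $z_i<1$. For $t\ge0$, (S3) extends the first inequality to $z_i=0$. For $t\le0$, it extends the second to $z_i=1$. Take $t=0$, $t=3\theta$ and $t=-3\theta$.
\end{proof}

\subsection{Finding a balanced cell}
A \emph{grid} consists of finite sets $\Gamma_1,\dots,\Gamma_d\subseteq[0,1]\cap h\mathbb Z$, each containing $0$ and $1$. The \emph{sides} in coordinate $i$ are the intervals between consecutive points of $\Gamma_i$, in increasing order, followed by the degenerate side $[1,1]$. Let $W$ be the total number of nondegenerate sides. A \emph{cell} is a product of sides, $Q=\prod_i[a_i,b_i]$. It is \emph{balanced} if some probability distribution $\nu$ on its corners has $\ninf{\E_\nu G}\le\theta$.

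We find a balanced cell by sweeping upwards from the origin. We maintain a cell and a distribution $\nu$ on its corners, such that $\E_\nu G$ is nonpositive up to a small error. For a coordinate $k$ with $a_k<1$, define
\[
q_k(\nu)=\Pr_{y\sim\nu}[y_k=a_k],
\]
and let $\nu^k$ be the distribution obtained from $\nu$ by resetting $y_k$ to $b_k$. Each iteration replaces $\nu$ by a mixture of $\nu$ and the $\nu^k$. Either this mixture proves that the cell is balanced, or it shrinks some $q_k$ by a factor $1-1/d$. When $q_k$ reaches zero, we move to the next side in coordinate $k$.

\paragraph{Choosing the mixture.} Let $B$ be the least positive integer with $24Wd^2B2^{-B}\le\theta$, and put $\tau=2^{-B}$. Then $B=O(\log(2Wd/\theta))$ and $\tau=\Omega(\theta/(Wd^2B))$. Let $U=\{k:a_k<1\}$, and define
\[
g=\E_\nu G,\qquad D_{ik}=\E_{\nu^k}G_i-g_i\qquad(i\in[d],\ k\in U).
\]
By (S1), $D_{ik}\le0$ for $i\ne k$. We query $G$ once, with tolerance $\tau$, at each point in the supports of $\nu$ and the $\nu^k$. Call the answers $\tilde G$. Let $\tilde g$ and $\tilde D$ be the resulting estimates, with every positive off-diagonal entry of $\tilde D$ replaced by zero. The entries of $\tilde g$ are then accurate to $\tau$, and those of $\tilde D$ to $2\tau$. We solve the linear program
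\begin{equation}\label{eq:lp}
\text{maximize }|\pi|:=\sum_{k\in U}\pi_k\quad\text{subject to}\quad
\pi\ge0,\quad|\pi|\le1,\quad
\tilde g_i+(\tilde D\pi)_i\le\max\{\tilde g_i,0\}\ \ (i\in[d]).
\end{equation}
It is feasible, since $\pi=0$ satisfies the constraints. The new mixture is
\begin{equation}\label{eq:mix}
\nu'=(1-|\pi|)\,\nu+\sum_{k\in U}\pi_k\nu^k .
\end{equation}

\paragraph{Compressing the mixture.} To keep the description of $\nu$ short, we \emph{compress} $\nu'$ in two steps. First we find a distribution on at most $2d+1$ points of its support that has the same mean of $\tilde G$ and the same $q_k$ for all $k\in U$. Any basic feasible solution of these linear constraints will do. Then we round each probability down to a multiple of $\tau$, and put the leftover mass on the top corner $b$.

Compression increases no $q_k$. Its first step changes each $\E G_i$ by at most $2\tau$. Its second step moves mass at most $(2d+1)\tau$, and so changes each $\E G_i$ by at most $(4d+2)\tau$.

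\begin{algorithm}[t]
\caption{Sweeping a grid}\label{alg:sweep}
\begin{algorithmic}[1]
\Statex \textbf{Input:} Grid $\Gamma$ \qquad \textbf{Output:} Balanced cell $Q$
\State $Q\gets$ the cell with lower corner $0$; \ $\nu\gets$ the point mass at $0$
\Loop
\State Solve \eqref{eq:lp}, and define $\nu'$ by \eqref{eq:mix}
\If{$|\pi|<1$} \Return $Q$ \EndIf
\State $\nu\gets$ the compression of $\nu'$
\For{each $k\in U$ with $q_k(\nu)=0$}
\State Replace $[a_k,b_k]$ by the next side in coordinate $k$
\EndFor
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sweep}
Algorithm~\ref{alg:sweep} returns a balanced cell after at most $WdB+1$ iterations. Each iteration takes $O(d^2)$ queries and $\poly(d,m,B)$ bit operations.
\end{lemma}
\begin{proof}
When coordinate $k$ advances, all points in the support of $\nu$ have $y_k$ equal to the new $a_k$. So $\nu$ is always supported on corners of the current cell. It has at most $2d+2$ support points, and its probabilities are multiples of $\tau$. The cost of an iteration follows.

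\emph{Number of iterations.} By \eqref{eq:mix}, $q_k(\nu')=(1-\pi_k)\,q_k(\nu)$ for all $k\in U$. Hence $q_k$ never increases while the side in coordinate $k$ stays the same. An iteration that does not return has $|\pi|=1$, so $\pi_k\ge1/d$ for some $k\in U$. Charge the iteration to the current side in this coordinate. After $dB$ charges to one side,
\[
q_k\le(1-1/d)^{dB}\le e^{-B}<\tau .
\]
As $q_k$ is a multiple of $\tau$, it is then zero, and the algorithm leaves that side for good. So at most $WdB$ iterations do not return.

\emph{Upper bound on the mean.} We have $\E_{\nu'}G=g+D\pi$, which is within $3\tau$ of $\tilde g+\tilde D\pi$ in each coordinate. The constraints of \eqref{eq:lp} therefore give
\[
\E_{\nu'}G_i\le\max\{\tilde g_i,0\}+3\tau\le\max\{g_i,0\}+4\tau .
\]
Including compression, an iteration raises $\max\{g_i,0\}$ by at most $(4d+8)\tau\le12d\tau$. Initially $g=G(0)\le0$ by (S3). So in the last iteration, $\E_{\nu'}G_i\le12Wd^2B\tau+4\tau\le\theta$ for all $i$.

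\emph{Lower bound on the mean.} In the last iteration $|\pi|<1$. For each $k\in U$, the $k$-th row of \eqref{eq:lp} must be tight. Otherwise we could raise $\pi_k$ slightly, since $\tilde D_{ik}\le0$ for $i\ne k$. Hence $\E_{\nu'}G_k\ge-3\tau\ge-\theta$. For $k\notin U$ every corner has $y_k=1$, and $\E_{\nu'}G_k\ge0$ by (S3). Thus $\nu'$ shows that $Q$ is balanced.
\end{proof}

\subsection{Refining the grid}
We say that a cell $Q=\prod_i[a_i,b_i]$ \emph{straddles} a point $z$ if some coordinate $i$ has
\[
a_i<z_i<b_i\qquad\text{and}\qquad b_i-a_i>h .
\]
One coordinate is enough, and $z$ may be far from $Q$ in all the others.

\begin{lemma}\label{lem:straddle}
Let $Q$ be a balanced cell. If $Q$ does not straddle $z^+$, then $b\le z^++h\one$. If $Q$ does not straddle $z^-$, then $a\ge z^--h\one$.
\end{lemma}
\begin{proof}
Suppose that $Q$ does not straddle $z^+$, and let $S=\{i:b_i>z_i^++h\}$. For $i\in S$ we have $z_i^+<1$, so $G_i(z^+)=3\theta$. We also have $a_i\ge z_i^+$, since otherwise $Q$ would straddle $z^+$ in coordinate $i$.

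Take any corner $y$ of $Q$. Obtain $y'$ from it by replacing $y_i$ with $\min\{y_i,z_i^+\}$ for each $i\notin S$. Then $\ninf{y-y'}\le h$. Also, $y'\ge z^+$ on $S$ and $y'\le z^+$ outside $S$. By Lemma~\ref{lem:cut},
\[
G_S(y)\ge G_S(y')-\theta|S|\ge G_S(z^+)-\theta|S|=2\theta|S| .
\]
This holds at every corner, with the same set $S$. But $Q$ is balanced, so some average of the left side is at most $\theta|S|$. Hence $S=\emptyset$.

For the second claim, take $S=\{i:a_i<z_i^--h\}$ and replace $y_i$ with $\max\{y_i,z_i^-\}$ for $i\notin S$. The same argument gives $G_S(y)\le-2\theta|S|$ at every corner, so again $S=\emptyset$.
\end{proof}

We cannot test whether a cell straddles $z^+$ or $z^-$. Algorithm~\ref{alg:locate} instead bisects every long side of every cell it finds. This makes straddling rare, and a median discards the rounds in which it happens.

\begin{algorithm}[t]
\caption{Choosing the first coordinate}\label{alg:locate}
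\begin{algorithmic}[1]
\Statex \textbf{Input:} Substitution map $G$ \qquad \textbf{Output:} Value $p_1\in[0,1]$
\State $\Gamma_i\gets\{0,1\}$ for all $i\in[d]$
\For{$2dm+1$ rounds}
\State Find a balanced cell $\prod_i[a_i,b_i]$ by Algorithm~\ref{alg:sweep}, and record $a_1$
\State For every $i$ with $b_i-a_i>h$, add $(a_i+b_i)/2$ to $\Gamma_i$
\EndFor
\State \Return the median of the recorded values
\end{algorithmic}
\end{algorithm}

All nondegenerate sides are dyadic intervals of length at least $h$, so all grid points are multiples of $h$. Each round adds at most $d$ points, so $W=O(d^2m)$ throughout.

\begin{lemma}\label{lem:locate}
The output of Algorithm~\ref{alg:locate} satisfies $z_1^--h\le p_1\le z_1^++h$.
\end{lemma}
\begin{proof}
Fix a point $z$ and a coordinate $i$. At most one side in coordinate $i$ has $z_i$ in its interior. Whenever the cell straddles $z$ in coordinate $i$, that side has length more than $2^{-m}$ and is bisected. This can happen at most $m$ times. So at most $dm$ rounds have a cell that straddles $z$.

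Apply this to $z^+$ and to $z^-$, which do not depend on the grid. By Lemma~\ref{lem:straddle}, at most $dm$ recorded values exceed $z_1^++h$, and at most $dm$ are below $z_1^--h$. The median of $2dm+1$ values satisfies both bounds.
\end{proof}

\subsection{Fixing one coordinate at a time}
We next show that the value $p_1$ is safe to keep. Once the remaining equations are solved, the first one nearly holds as well.

\begin{lemma}\label{lem:pin}
Let $p_1$ be the output of Algorithm~\ref{alg:locate}. If $y_1=p_1$ and $G_i(y)=0$ for all $i\ge2$, then $|G_1(y)|\le4d\theta$.
\end{lemma}
\begin{proof}
Obtain $y'$ from $y$ by replacing $y_1$ with $\min\{y_1,z_1^+\}$. By Lemma~\ref{lem:locate}, $\ninf{y-y'}\le h$. The set $S=\{i:y'_i\le z_i^+\}$ contains $1$, so Lemma~\ref{lem:cut} gives
\[
G_1(y)=G_S(y)\le G_S(y')+\theta|S|\le G_S(z^+)+\theta|S|\le4d\theta .
\]
Replacing $y_1$ with $\max\{y_1,z_1^-\}$ and taking $S=\{i:y'_i\ge z_i^-\}$ gives $G_1(y)\ge-4d\theta$ in the same way.
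\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
For $k=1,\dots,d$, fix the first $k-1$ coordinates at $p_1,\dots,p_{k-1}$. Let $p_k$ be the output of Algorithm~\ref{alg:locate} on the resulting substitution map in coordinates $k,\dots,d$. In total there are $O(d^2m)$ sweeps. Each has $W=O(d^2m)$ and $B=O(\Lambda)$, so Lemma~\ref{lem:sweep} gives the stated costs.

It remains to bound $G(p)$. For $0\le k\le d$, choose a point $y^k$ whose first $k$ coordinates are $p_1,\dots,p_k$, and which satisfies $G_j(y^k)=0$ for all $j>k$. It exists by Lemma~\ref{lem:ref}, applied in the remaining coordinates. We have $y^d=p$. Lemma~\ref{lem:pin}, applied to the $k$-th map, gives $|G_k(y^k)|\le4d\theta$ for $k\ge1$.

Fix $i<k$. The points $y^k$ and $y^{k-1}$ agree in their first $k-1$ coordinates. So Lemma~\ref{lem:cut} applies to the set $S=\{i\}\cup\{j\ge k:y^k_j>y^{k-1}_j\}$, and gives $G_S(y^k)\ge G_S(y^{k-1})$. In these two sums, every term with index $j\ge k$ is zero, except possibly $G_k(y^k)$. Hence
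\[
G_i(y^k)-G_i(y^{k-1})\ge-|G_k(y^k)| .
\]
Exchanging the roles of the two points gives the matching upper bound. Summing over $k$, we obtain
\[
|G_i(p)|\le|G_i(y^i)|+\sum_{k>i}|G_k(y^k)|\le4d^2\theta .\qedhere
\]
\end{proof}

We record a consequence outside data exchange.

\begin{corollary}\label{cor:l1}
Let $F:[0,1]^d\to[0,1]^d$ be order-preserving and $\ell_1$-nonexpansive. A point $p$ with $\lVert p-F(p)\rVert_1\le\eps$ can be found with $\poly(d,\log(1/\eps))$ queries and bit operations.
\end{corollary}
\begin{proof}
Put $G(z)=z-F(z)$. Conditions (S1) and (S3) are immediate. Raising one coordinate by $\alpha$ raises $\sum_iF_i$ by at most $\alpha$, which gives (S2). Also $\ninf{G(y)-G(z)}\le(d+1)\ninf{y-z}$. Apply Theorem~\ref{thm:zero} with $\theta=\eps/(4d^3)$ and $m=\lceil\log_2((d+1)/\theta)\rceil$.
\end{proof}

\section{Computing Reciprocal and Core-Stable Exchanges}\label{sec:exchange}
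In this section the shares are cross-monotone and $m$ is as in Theorem~\ref{thm:main}. Let $\eta$ be the largest power of two that is at most $\eps/(4n^2)$, and put $\theta=\eta/(4n^2)$. Since $\theta\ge\eps/(32n^4)$, the shares have resolution $m$ at accuracy $\theta$. We first restate Theorem~\ref{thm:zero} in terms of credits.

\begin{lemma}\label{lem:targets}
Fix a recipient $j$, a rational bundle $w$, a nonempty set $A$ of donors, and rational targets $0\le t_i\le\psi_{ij}(w)$ for $i\in A$. One call to Theorem~\ref{thm:zero} computes a bundle $w'\le w$, equal to $w$ outside $A$, such that
\[
|\psi_{ij}(w')-t_i|\le\eta\quad(i\in A),\qquad\qquad\psi_{ij}(w')\ge\psi_{ij}(w)\quad(i\notin A).
\]
\end{lemma}
\begin{proof}
For $z\in[0,1]^A$, let $w(z)$ be the bundle $w$ with each $w_i$, $i\in A$, multiplied by $z_i$. Put $G_i(z)=\psi_{ij}(w(z))-t_i$ for $i\in A$. Cross-monotonicity gives (S1). The identity $\sum_{i\in A}\psi_{ij}=u_j-\sum_{i\notin A}\psi_{ij}$ then gives (S2). If $z_i=0$, then $G_i(z)=-t_i\le0$. If $z_i=1$, then cross-monotonicity gives $G_i(z)\ge\psi_{ij}(w)-t_i\ge0$. So $G$ is a substitution map.

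The map $z\mapsto w(z)$ does not increase distances, so $G$ has resolution $m$ at accuracy $\theta$. Take $w'=w(p)$ with $p$ from Theorem~\ref{thm:zero}, and note that $4|A|^2\theta\le\eta$. The claim for $i\notin A$ is cross-monotonicity.
\end{proof}

\subsection{The circulation algorithm}
Algorithm~\ref{alg:main} is the circulation algorithm of \citet{AC26}, with their decrease routine replaced by Lemma~\ref{lem:targets}. Our routine may undershoot a target slightly, whereas theirs does not, so we give the analysis in full.

The algorithm maintains a \emph{circulation} of targets: numbers $f_{ij}\ge0$, for $i\ne j$, with $\sum_{j\ne i}f_{ij}=\sum_{j\ne i}f_{ji}$ for all $i$. Each round freezes the bundle of one more agent. The set of frozen agents is $A$, and $R=\N\setminus A$.

We write $\ell_{ij}$ for a nonnegative multiple of $\eta/4$ with
\[
\psi_{ij}(\x_j)-\eta\le\ell_{ij}\le\psi_{ij}(\x_j)
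\]
at the current exchange. To obtain it, make one query with tolerance $\eta/4$, subtract $\eta/4$, round down to a multiple of $\eta/4$, and take the positive part.

\begin{algorithm}[t]
\caption{Computing the exchange}\label{alg:main}
\begin{algorithmic}[1]
\State $x_{ij}\gets1$ for all $i,j$; \ $f\gets0$; \ $A\gets\emptyset$; \ $R\gets\N$
\While{$R\ne\emptyset$}
\State $c_{ij}\gets\max\{f_{ij},\ell_{ij}\}$ for all distinct $i,j\in R$
\While{the graph on $R$ with edges $\{(i,j):f_{ij}<c_{ij}\}$ has a directed cycle $C$}
\State Raise $f$ on every edge of $C$ by $\min_{(i,j)\in C}(c_{ij}-f_{ij})$
\EndWhile
\State Choose $v\in R$ with no incoming edge in this graph, and move $v$ from $R$ to $A$
\For{each $j\in R$}
\State Update $\x_j$ by Lemma~\ref{lem:targets}, with targets $t_i=\min\{f_{ij},\ell_{ij}\}$ for $i\in A$
\EndFor
\EndWhile
\State \Return $\x$
\end{algorithmic}
\end{algorithm}

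\begin{lemma}\label{lem:inv}
Before and after each round of Algorithm~\ref{alg:main}, $f$ is a circulation, and for all $i\ne j$:
\begin{enumerate}[label=(\roman*)]
\item if $i,j\in R$, then $f_{ij}\le\psi_{ij}(\x_j)$;
\item if $i\in A$ or $j\in A$, then $|\psi_{ij}(\x_j)-f_{ij}|\le2|A|\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The claims hold initially. Consider a round that starts with $|A|=r$. By (i), we have $\psi_{ij}(\x_j)-\eta\le c_{ij}\le\psi_{ij}(\x_j)$ for distinct $i,j\in R$. Raising $f$ along cycles keeps it a circulation and preserves (i). It changes $f$ only on pairs inside $R$.

The chosen agent $v$ has $f_{iv}=c_{iv}$ for all other $i\in R$, so $|\psi_{iv}(\x_v)-f_{iv}|\le\eta$ for these $i$. The bundles of $v$ and of the previously frozen agents do not change in this round. Together with (ii) at the start of the round, this proves (ii) for every pair whose recipient is now frozen.

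Now let $j$ remain in $R$, and let $i$ lie in the enlarged set $A$. Before $\x_j$ is updated, we have $f_{ij}\le\psi_{ij}(\x_j)+2r\eta$. This follows from (i) if $i=v$, and from (ii) otherwise. Hence
\[
f_{ij}-(2r+1)\eta\le t_i\le f_{ij}\qquad\text{and}\qquad0\le t_i\le\psi_{ij}(\x_j).
\]
So Lemma~\ref{lem:targets} applies, and after the update $|\psi_{ij}(\x_j)-f_{ij}|\le(2r+2)\eta$. This completes (ii). The update lowers the credit of no donor in $R$, which preserves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The fraction $x_{ij}$ is lowered only while $i\in A$ and $j\in R$. So the order in which agents are frozen satisfies Lemma~\ref{lem:core}, and the output is core-stable.

At the end $A=\N$, so every credit $\psi_{ij}(\x_j)$ with $i\ne j$ is within $2n\eta$ of $f_{ij}$. Since $f$ is a circulation, \eqref{eq:surplus} gives $|\Delta_i(\x)|\le2(n-1)\cdot2n\eta\le\eps$.

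There are $n$ rounds. Each has at most $n^2$ cycle updates, since an update removes an edge and adds none. Each also has at most $n$ calls to Theorem~\ref{thm:zero}. All $f_{ij}$ and $t_i$ are multiples of $\eta/4$ in $[0,1]$. Each $x_{ij}$ is a product of at most $n$ multiples of $2^{-m}$, and so has $O(nm)$ bits. The bounds on queries, tolerance and bit operations now follow from Theorem~\ref{thm:zero}. The Lipschitz case follows from Lemma~\ref{lem:lip}.
\end{proof}

Because the tolerance depends only polylogarithmically on $L$, sampled Shapley shares are accurate enough.

\begin{corollary}
Let the utilities be monotone, lattice-submodular and $L$-Lipschitz in each coordinate, and use Shapley shares. Given only a value oracle for the utilities, a randomized algorithm finds a core-stable and $\eps$-reciprocal exchange with probability at least $0.99$, in time $\poly(n,1/\eps,\log L)$.
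\end{corollary}
\begin{proof}
A Shapley share is the mean of a $[0,1]$-valued random variable that can be sampled with two utility queries. Answer each share query of Theorem~\ref{thm:main} by averaging fresh samples. By Hoeffding's inequality and a union bound, $\poly(n,1/\eps,\log L)$ samples per query keep all answers within tolerance with probability at least $0.99$.
\end{proof}

\begin{remark}\label{rem:bits}
Take two agents, $L\ge2$, $\eps<1/2$ and $p\in[1/4,3/4]$. Let $u_1=x_{21}/2$, and let $u_2$ be $1/2+L(x_{12}-p)$ truncated to $[0,1]$. Each agent credits her whole utility to the other. In an $\eps$-reciprocal exchange $u_2<1$, so core-stability forces $u_1=1/2$. It follows that $|x_{12}-p|\le\eps/L$. Varying $p$ gives $\Omega(L/\eps)$ instances with pairwise disjoint solution sets, so some output needs $\Omega(\log(L/\eps))$ bits. If instead $u_2=x_{12}^2$, every exact solution has $x_{12}=1/\sqrt2$. So an exact rational answer requires a further assumption.
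\end{remark}

\subsection{Exact exchanges for piecewise-linear shares}
A \emph{piecewise-linear circuit} has rational constants, and gates for addition, maximum, and multiplication by a rational constant. We round an approximate solution by the standard method for such circuits (see \citealp{EY10}).

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $s\ge n$ be the total bit length of the circuits for the shares. Choose one input at every maximum gate. Every gate then computes an affine function of $\x$. Each of its coefficients is a sum, over paths in the circuit, of products of constants from distinct gates. So the coefficients have $\poly(s)$ bits. In particular, the shares are $L$-Lipschitz for some $L=2^{\poly(s)}$.

Fix such a choice and an order $v_1,\dots,v_n$ of the agents. Let $P$ be the polytope of exchanges that satisfy the condition of Lemma~\ref{lem:core} for this order, and at which each chosen input attains its maximum. All surpluses are affine on $P$. Thus
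\[
\min\{e:\ \x\in P,\ \ -e\le\Delta_i(\x)\le e\ \text{ for all }i\}
\]
is a linear program of bit length $\poly(s)$. By Cramer's rule there is a fixed polynomial $q$ such that its value, when it is feasible, is either zero or at least $2^{-q(s)}$. The polynomial $q$ does not depend on the choice or on the order.

Run Algorithm~\ref{alg:main} with $\eps=2^{-q(s)-1}$, which takes polynomial time. Its output determines a choice and an order whose program has value at most $\eps$, and hence zero. An optimal solution of this program is reciprocal, and it is core-stable by Lemma~\ref{lem:core}.
\end{proof}

For example, Theorem~\ref{thm:exact} covers Shapley shares of facility-location utilities, which are sums of terms $\max_i\alpha_iz_i$ with rational $\alpha_i\ge0$. These utilities are lattice-submodular. Let $w_1\ge\dots\ge w_n$ be the numbers $\alpha_iz_i$ in sorted order, and put $w_{n+1}=0$. The share of donor $i$ in this term is
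\[
\sum_{k=1}^n\frac1k\bigl(\min\{\alpha_iz_i,w_k\}-\min\{\alpha_iz_i,w_{k+1}\}\bigr),
\]
and a sorting network turns this formula into a circuit of polynomial size.

\section{Lottery Exchanges for Arbitrary Shares}\label{sec:lottery}
We now drop cross-monotonicity. A \emph{lottery exchange} gives each agent $j$ a probability distribution $\lambda_j$ over sets $S\subseteq\N$. She draws $S$ from $\lambda_j$ and receives the bundle $\one_S$. The lottery exchange is \emph{reciprocal in expectation} if, for all $i$,
\begin{equation}\label{eq:lot}
\sum_j\sum_S\lambda_j(S)\,\psi_{ij}(\one_S)=\sum_S\lambda_i(S)\,u_i(\one_S).
\end{equation}
We prove the following form of stability:
\begin{quote}
$(\ast)$ Every nonempty coalition $T$ has a member $j$ such that every set in the support of $\lambda_j$ contains $T$.
\end{quote}
In every realization, this member gets utility at least $u_j(\one_T)$. So $T$ cannot block, either before or after the draw, even if it uses lotteries of its own. Only shares of the bundles $\one_S$ are queried, and we assume that they are returned exactly as rationals.

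\begin{proof}[Proof of Theorem~\ref{thm:lottery}]
Start with every $\lambda_j$ equal to zero, so that \eqref{eq:lot} holds. In each round, let $R$ be the set of agents whose total mass is less than one, and stop if $R$ is empty. Define an $R\times R$ matrix $M$ by
\[
M_{ij}=\psi_{ij}(\one_R)\quad(i\ne j),\qquad M_{jj}=\psi_{jj}(\one_R)-u_j(\one_R).
\]
Donors outside $R$ get no credit for $\one_R$, so the columns of $M$ sum to zero. Hence $I+M$ is column-stochastic, and there is a probability vector $\pi$ on $R$ with $M\pi=0$. Compute a basic one by linear programming. Add $\alpha\pi_j$ to $\lambda_j(R)$ for each $j\in R$, where $\alpha>0$ is as large as possible subject to no total mass exceeding one.

For $i\in R$, this step changes the left side of \eqref{eq:lot} minus the right side by $\alpha(M\pi)_i=0$. For $i\notin R$ it changes neither side. At least one agent leaves $R$ in each round. So after at most $n$ rounds, each with at most $n^2$ queries, we have a lottery exchange satisfying \eqref{eq:lot}.

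Given a coalition $T$, let $j$ be a member that leaves $R$ no later than any other member. In every round in which $\lambda_j$ gains mass, the current set $R$ contains $T$. This proves $(\ast)$.

Finally we bound the bit length. The vector $\pi^r$ of round $r$ depends only on that round's oracle answers, so it has polynomial bit length. Let $j_r$ be an agent that leaves in round $r$. The step sizes solve the triangular system $\sum_{t\le r}\alpha_t\pi^t_{j_r}=1$, whose diagonal entries are positive. They therefore have polynomial bit length as well.
\end{proof}

\section{Discussion}\label{sec:discussion}
For cross-monotone shares, fair and stable exchange is solvable in time polynomial in the number of bits of accuracy. For arbitrary shares it is solvable exactly, once reciprocity is required only in expectation. We close with two questions that our results leave open.

\paragraph{Constant Accuracy with Complementary Data.} The PPAD-hardness of \citet{AC26} holds at inverse-polynomial accuracy. Theorem~\ref{thm:lottery} shows that it does not extend to lotteries. We do not know the complexity of finding a deterministic exchange for general shares when $\eps$ is a small constant and utilities lie in $[0,1]$.

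\paragraph{Faster Algorithms.} We have not tried to optimize the polynomial in Theorem~\ref{thm:zero}, and its degree is too high for practical use. Each sweep restarts from the origin, although consecutive grids differ in at most $d$ points. It would be interesting to know whether reusing this work can make the number of queries nearly linear in $\log(L/\eps)$.

\end{document}
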